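# Optimal investment under unbounded default risk: BSDE decomposition and the geometry of portfolio constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider exponential utility maximization in a market exposed to a finite or infinite sequence of defaults, under a conditional density hypothesis and closed portfolio constraints. For finitely many defaults and bounded risk premium, payoff and log-densities, Jiao, Kharroubi and Pham solved this problem by a recursive system of quadratic backward stochastic differential equations (BSDEs). We replace their bounds by integrability conditions in each default scenario, and construct a maximal solution that gives the value function. We then determine exactly which constraint sets preserve uniqueness and the existence of an optimal strategy. For solutions at bounded distance from the no-trade solution, both properties hold in every model if and only if the set has no radial gaps of arbitrarily large ratio. For solutions with an exponential moment, they hold in every model if and only if the set is star-shaped.

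## 1. Introduction

This paper deals with the portfolio choice of an investor with exponential utility when successive defaults make asset prices jump and change their dynamics. Jiao, Kharroubi and Pham [11], building on [18], reduced this problem to a recursive system of quadratic BSDEs in the default-free Brownian filtration, with one equation for each default history. For arbitrary closed constraint sets containing the origin, they proved that the system has a unique bounded solution. This solution gives the value function, and pointwise minimization in the generators gives an optimal strategy. The number $n$ of defaults is finite in [11]. Their hypothesis (HB) requires the risk premium, the payoff and the logarithms of the conditional densities to be bounded. The last bound already fails in their Gumbel copula example.

The closest results of which we are aware keep either boundedness or convexity. The bounded theory of [9] was extended to jumps in [12, 15]. Without constraints, one has duality [5] and the extremal characterization of the value in [14]. Hu, Liang and Tang [10] treat unbounded payoffs, also with regime switching. For exponential utility they assume convex constraints, a bounded risk premium and exponential moments of both tails of the payoff. Uniqueness for unbounded quadratic BSDEs is known for convex generators and for certain perturbations of them [3, 6, 7, 8]. Infinite recursive systems with Lipschitz generators appear in [4].

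We allow $n\le\infty$ and impose no bound on the risk premium, the payoff or the densities. The data define two explicit families $\underline Y\le\overline Y$, where $\overline Y$ corresponds to not trading. We assume that they are finite, and add a condition on the jumps that is automatic for bounded jumps and under (HB). The system then has a maximal solution, which gives the value (Theorem 4.1). Our main results, Theorems 4.2 and 4.3, decide when the other conclusions of [11] remain true.

* If $\overline Y-\underline Y$ is bounded, they hold for all closed constraint sets. This contains the case (HB).
* Consider solutions at bounded distance from $\overline Y$. A constraint set $A$ guarantees uniqueness and an optimal strategy in every model having such a solution **if and only if** $\delta(A)>0$. Here $\delta(A)$ is the infimum of the ratios between the inner and outer ends of the gaps of $A$ along rays from the origin.
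* The set $A$ guarantees an optimal strategy in every model **if and only if** it is star-shaped. The same condition is necessary and sufficient for uniqueness among solutions whose distance from $\overline Y$ has an exponential moment of some positive order.

Both equivalences hold for each $n\le\infty$. For example, with integer positions and $n=\infty$, uniqueness and attainment can fail although the payoff and the risk premium vanish and each log-density is bounded.

The existence proof combines Kobylanski's monotone stability argument [13] with the localization of [2] and an exponential transformation as in [11]. Uniqueness in the star-shaped case comes from iterating a scaling argument related to the $\theta$-method of [3]. For power utility, Nutz identified the value with an extremal solution [16] and used star-shapedness as a sufficient condition [17]. To our knowledge, the index $\delta(A)$ and the two equivalences are new.

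Section 2 describes the model and Section 3 the investment problem. Section 4 proves existence, uniqueness and the converse statements. Section 5 gives applications.

## 2. Default model

### 2.1. Information and conditional densities

Let $W$ be an $m$-dimensional Brownian motion on $[0,T]$ under $\mathbb P$, with augmented filtration $\mathbb F$. Fix $n\in\{0,1,\dots,\infty\}$. The letter $k$ denotes an integer with $0\le k\le n$. There are $n$ default times $0<\tau_1<\tau_2<\cdots$, with marks in a Polish space $E$. Let $N_t$ be the number of defaults up to time $t$, and let $\mathbf h_t$ be the list of their times and marks. We assume that $N_T<\infty$ a.s. The usual filtration generated by $W$ and $\mathbf h$ is denoted by $\mathbb G$, and the jump measure of the defaults by $\mu$.

Let $\mathcal H_k$ be the set of histories $h=(\theta_1,\ell_1,\dots,\theta_k,\ell_k)$ with $0=\theta_0<\theta_1<\dots<\theta_k\le T$. It carries the measure
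$$dh=\prod_{i\le k}d\theta_i\,\eta_i(\ell_1,\dots,\ell_{i-1};d\ell_i),$$
where the $\eta_i$ are probability kernels. Finite nonzero kernels reduce to this case by absorbing their masses into the densities.

*Density hypothesis.* There are $\mathcal F_T\otimes\mathcal B(\mathcal H_k)$-measurable functions $\alpha^k_T>0$ such that, for Borel $\phi\ge0$,
$$\mathbb E[\phi(\mathbf h_T)1_{\{N_T=k\}}\mid\mathcal F_T]=\int_{\mathcal H_k}\phi(h)\alpha^k_T(h)\,dh .$$

A family $Y=(Y^k_t(h),\ \theta_k\le t\le T)$ of $\mathbb F$-adapted processes defines the *pasted* process $Y_t=Y^{N_t}_t(\mathbf h_t)$. Predictable families are pasted along $\mathbf h_{t-}$. All families are jointly measurable, and statements about them are meant for a.e. $h$. Conditional expectations, stochastic integrals and limits in probability, and hence solutions of Lipschitz BSDEs, have jointly measurable versions [20]. We always take these versions, and we often omit $k$ and $h$.

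Put $\kappa_t=t\wedge\tau_n$, with $\tau_0=0$ and $\tau_\infty=\infty$, and define $d\mathbb P^0=e^{-\kappa_T}\alpha_T^{-1}d\mathbb P$ on $\mathcal G_T$. Under this equivalent probability, $W$ is a Brownian motion independent of the defaults. The default times are the first $n$ points of a unit Poisson process, and the marks are drawn from the kernels $\eta_i$. Thus $\mu$ has $\mathbb P^0$-compensator $\nu_t(d\ell)dt$, where $\nu^k=\eta_{k+1}$ for $k<n$ and $\nu^n=0$.

Stochastic integrals in $\mathbb G$ are taken under $\mathbb P^0$. By independence, they agree between defaults with the indexed $\mathbb F$-integrals. Also, an inequality between two continuous families holds if and only if it holds for the pasted processes.

### 2.2. Assets and constraints

The returns of $d\le m$ assets are
$$b_t\,dt+\sigma_t\,dW_t+\int_E\gamma_t(\ell)\,\mu(dt,d\ell),$$
with predictable families $b,\sigma,\gamma$. We assume that $\gamma^k\in[-1,\infty)^d$, that $\sigma^k$ has rank $d$, that $b^k=\sigma^k\lambda^k$, and that $\int_{\theta_k}^T(|\sigma^k_t|^2+|\lambda^k_t|^2)dt<\infty$ a.s.

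After the history $h$, the amounts invested must lie in a closed set $A^k(h)\subset\mathbb R^d$ that contains $0$ and depends measurably on $h$. An asset that is no longer traded is handled by forcing the corresponding coordinate to be zero.

**Definition 2.1.** Let $A$ be closed with $0\in A$. A *gap* of $A$ is a pair $(s,a)$ with $0\le s<1$ and $a\in A\setminus\{0\}$, such that $sa\in A$ and $xa\notin A$ for $s<x<1$. Let $\delta(A)$ be the infimum of $s$ over all gaps, with $\delta(A)=1$ if there is none. We put $\delta=\inf_{k,h}\delta(A^k(h))$.

Thus $\delta(A)=1$ exactly when $A$ is star-shaped with respect to $0$. Convex sets are star-shaped, and so are cones, such as a limit on the number of assets held. The set $[0,1]\cup[2,3]$ has index $1/2$. Integer positions $\mathbb Z^d$ and the minimum-investment set $\{0\}\cup[1,\infty)$ have index $0$.

## 3. The investment problem

### 3.1. Strategies and value function

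We take $U(x)=-e^{-x}$. Another risk aversion coefficient is absorbed by rescaling the payoff and the constraint sets, which does not change $\delta$. The investor delivers a $\mathcal G_T$-measurable payoff $H=H^{N_T}(\mathbf h_T)$. Throughout we assume that $\mathbb E[e^H]<\infty$, so that not trading has finite expected utility, and we set
$$d\overline{\mathbb P}=e^H\,d\mathbb P/\mathbb E[e^H].$$

A *strategy* is a predictable family $\pi$ with $\pi^k(h)\in A^k(h)$ and $\int_0^T|\sigma_t'\pi_t|^2dt<\infty$ a.s. Its gain is
$$X^\pi_t=\int_0^t\pi_s'\Big(b_s\,ds+\sigma_s\,dW_s+\int_E\gamma_s(\ell)\mu(ds,d\ell)\Big).$$

**Definition 3.1.** A strategy is *admissible*, written $\pi\in\mathcal A$, if $e^{-X^\pi}$ is of class (D) under $\overline{\mathbb P}$. The value function is
$$V^0(x)=\sup_{\pi\in\mathcal A}\mathbb E[U(x+X_T^\pi-H)].$$
A strategy $\pi$ is *optimal* if $U(X^{\pi^i}_T-H)\to U(X^\pi_T-H)$ in $L^1(\mathbb P)$ for some maximizing sequence $\pi^i\in\mathcal A$.

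For bounded $H$, admissibility is the condition of [9] in the filtration $\mathbb G$. In [11] it is imposed scenario by scenario, which for $n=\infty$ would not exclude doubling along the defaults. The $L^1$ closure follows Schachermayer [19]. An optimal strategy attains $V^0$, and an admissible maximizer is optimal.

### 3.2. Two envelopes and the standing hypothesis

Put $\xi^k=\alpha_T^ke^{H^k}$. For a family $Y$ and $a\in\mathbb R^d$, let
$$\Phi^k_t(a;Y)=\int_E\exp\big(Y^{k+1}_t(h,t,\ell)-a'\gamma_t^k(h,\ell)\big)\,\eta_{k+1}(d\ell),\qquad \Phi^n=0 .$$

Let $\Psi_t^k(h)=\xi^k(h)+\sum_{k<i\le n}\int\xi^i(h,h')\,dh'$, where $h'$ runs over the continuations of $h$ by $i-k$ defaults in $(t,T]$. Then $\int\mathbb E[\Psi^k_{\theta_k}]dh=\mathbb E[e^H;N_T\ge k]<\infty$. The *upper envelope* is $\overline Y^k_t=\ln\mathbb E[\Psi^k_t\mid\mathcal F_t]$. By Tonelli's theorem,
$$e^{\overline Y_t^k}=\mathbb E\Big[\xi^k+\int_t^T\Phi_s^k(0;\overline Y)\,ds\Bigm|\mathcal F_t\Big],\qquad e^{\overline Y^0_0}=\mathbb E[e^H].\tag{3.1}$$
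We write $\alpha^k_t$ for $e^{\overline Y_t^k}$ in the case $H=0$. These are the survival densities of [11].

Let $\Gamma^k=\mathcal E(-\int_{\theta_k}^\cdot\lambda^k\,dW)$. Our hypothesis involves no uniformity in $k$ or $h$.

**(HI)** (i) Each $\Gamma^k$ is a martingale and, with $d\mathbb Q^k=\Gamma_T^k\,d\mathbb P$ on $\mathcal F_T$,
$$\mathbb E^{\mathbb Q^k}\big[\,|\ln(\xi^k/\Gamma^k_T)|\bigm|\mathcal F_{\theta_k}\big]<\infty\quad\text{a.s.}$$
The *lower envelope* is then the continuous family
$$\underline Y_t^k=\ln\Gamma^k_t+\mathbb E^{\mathbb Q^k}[\ln(\xi^k/\Gamma_T^k)\mid\mathcal F_t].$$

(ii) For a.e. $(h,t,\omega)$ and every $a\in A^k(h)$, if $\Phi^k_t(a;\underline Y)<\infty$, then $\Phi^k_t(a;\overline Y)<\infty$.

**Remark 3.1.** Condition (ii) prevents the generators below from using positions that no admissible strategy can take. It is automatic if $\gamma$ is bounded in the mark, if short sales are forbidden, or if $\overline Y-\underline Y$ is bounded. In the setting of [11], $n$ is finite, (HB) holds, and the masses of the kernels are implicitly bounded. Both envelopes are then bounded in the normalization of [11], and their difference does not depend on the normalization. Hence (HI) holds and $\overline Y-\underline Y$ is bounded.

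## 4. The recursive system of BSDEs

The system of [11], now written for $n\le\infty$, is
$$Y_t^k=\ln\xi^k+\int_t^Tf^k_s\,ds-\int_t^TZ_s^k\,dW_s,\qquad f_t^k=\min_{a\in A^k}g_t^k(a),\tag{E}$$
for $\theta_k\le t\le T$, where
$$\begin{aligned}g(a)&=\tfrac12|Z-\sigma'a|^2-a'b+e^{-Y}\Phi(a;Y)\\&=-\lambda'Z-\tfrac12|\lambda|^2+\tfrac12|Z+\lambda-\sigma'a|^2+e^{-Y}\Phi(a;Y).\end{aligned}\tag{4.1}$$

A *solution* consists of a continuous adapted family $Y$ and a predictable family $Z$ satisfying (E), with $\int_{\theta_k}^T(|Z^k|^2+|f^k|)dt<\infty$ a.s., and such that
$$y:=Y-\overline Y$$
is bounded above by a constant. Note that $Y$ determines $Z$. We call a solution *bounded* if $|y|$ is bounded by a constant. Under (HB), this is the class used in [11]. A random variable $F\ge 0$ *has an exponential moment* if $\overline{\mathbb E}[e^{\epsilon F}]<\infty$ for some $\epsilon>0$. We say that a solution has one if $\sup_t|y_t|$ does.

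The function $g$ is convex, lower semicontinuous and coercive, and $g(0)<\infty$ a.e. By measurable selection, it has a predictable minimizer over $A^k$. We call any such minimizer a *feedback* of the solution. By the second line of (4.1), a feedback is a strategy. These definitions and the next lemma also apply to constraint sets that depend predictably on $(t,\omega)$.

**Lemma 4.1.** *Let $(Y,Z)$ be a solution. Let $\pi$ be predictable and $\mathbb R^d$-valued, with $\int_0^T|\sigma'\pi|^2dt<\infty$ and $g(\pi)\ge f$. Put $B^\pi=\int_0^\cdot(g_t(\pi_t)-f_t)dt$.*

*(a) If $B_T^\pi<\infty$ a.s., then $e^{y-X^\pi-B^\pi}$ is a $\overline{\mathbb P}$-local martingale.*

*(b) If $e^{y-X^\pi}$ is of class (D) under $\overline{\mathbb P}$, then it is a $\overline{\mathbb P}$-submartingale.*

*In particular, every solution satisfies $y\le0$.*

*Proof.* Let $u_t(\ell)=Y_t^{k+1}(h,t,\ell)-Y^k_t(h)$. If $B^\pi_T<\infty$, then (E) and the identity $\kappa=\int_0^\cdot\nu_t(E)dt$ give
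$$e^{\kappa+Y-X^\pi-B^\pi}=e^{Y_0}\,\mathcal E\Big(\int(Z-\sigma'\pi)\,dW+\iint(e^{u-\pi'\gamma}-1)(\mu-\nu\,dt)\Big).\tag{4.2}$$
This is a $\mathbb P^0$-local martingale.

By (3.1) and martingale representation, there is $\overline Z$ such that $(\overline Y,\overline Z)$ solves (E) with all constraint sets equal to $\{0\}$. So $D=e^{\kappa+\overline Y-\overline Y_0}$ is a positive $\mathbb P^0$-local martingale with $D_0=1$ and $D_T=d\overline{\mathbb P}/d\mathbb P^0$. It is therefore the density process of $\overline{\mathbb P}$. Dividing (4.2) by $D$ proves (a).

For (b), put $L=De^{y-X^\pi}$. For each $i$,
$$\mathbb E^0\int_{\tau_{i-1}\wedge T}^{\tau_i\wedge T}L_t\,e^{-Y_t}\Phi_t(\pi_t;Y)\,dt=\mathbb E^0[L_{\tau_i};\tau_i\le T]<\infty .$$
Each path of $L$ is bounded away from zero and $N_T<\infty$, so $B_T^\pi<\infty$ a.s. By (a), $e^{y-X^\pi}$ is a local submartingale, and it is of class (D). The last assertion follows by taking $\pi=0$, since $y_T=0$. ∎

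By Girsanov's theorem, $\overline W=W-\int\overline Z\,dt$ is a $\overline{\mathbb P}$-Brownian motion. The $\overline{\mathbb P}$-compensator of $\mu$ is $\overline\nu_t(d\ell)dt$, where
$$\overline\nu^k_t(d\ell)=\exp\big(\overline Y_t^{k+1}(h,t,\ell)-\overline Y^k_t(h)\big)\nu^k(d\ell).$$
Bayes' formula gives $\mathbb E[e^H\mid\mathcal G_t]=e^{\overline Y_t}/\alpha_t$.

### 4.1. Existence of a maximal solution

**Theorem 4.1.** *Assume (HI), with $n\le\infty$ and arbitrary closed constraint sets containing $0$. Then (E) has a solution $(\widehat Y,\widehat Z)$ such that $\underline Y\le\widehat Y\le\overline Y$ and $Y\le \widehat Y$ for every solution $Y$. With $\widehat y=\widehat Y-\overline Y$,*
$$e^{\widehat y_t}=\operatorname*{ess\,inf}_{\pi\in\mathcal A}\overline{\mathbb E}\big[e^{-(X_T^\pi-X_t^\pi)}\mid\mathcal G_t\big].\tag{4.3}$$
*Equivalently,*
$$U(x-\widehat Y_t)=\alpha_t\operatorname*{ess\,sup}_{\pi\in\mathcal A}\mathbb E[U(x+X_T^\pi-X^\pi_t-H)\mid\mathcal G_t].\tag{4.4}$$
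*In particular, $V^0(x)=U(x-\widehat Y_0^0)$.*

We use the following version of the monotone stability argument of [13].

**Lemma 4.2.** *Assume (HI). For $j\ge1$, let $(Y^j,Z^j)$ solve (E) with terminal data $\ln\xi_j$ and predictable closed constraint sets $0\in A^j\subset A$. Suppose that:*

* *the sequence $(Y^j)$ is monotone, $\underline Y-1\le Y^j\le\overline Y$, and $\xi_j\to\xi$;*
* *for a.e. $(h,t,\omega)$, every $a\in A$ with $\Phi(a;\overline Y)<\infty$ lies in $A^j$ for all large $j$.*

*Then $Y=\lim_j Y^j$ is a solution of (E).*

*Proof.* Fix $k$ and $h$. By (4.1) and $0\in A^j$,
$$|f^j|\le c+|Z^j|^2,\qquad c=|\lambda|^2+e^{1-\underline Y}\Phi(0;\overline Y).$$
Let $\rho$ be the first time at which $|\underline Y|+|\overline Y|+\int_{\theta_k}^\cdot c\,dt\ge K$, capped at $T$. Almost surely $\rho=T$ for large $K$. It therefore suffices to work on $[\theta_k,\rho]$, on the event $\{\rho>\theta_k\}$.

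The drift of $e^{4Y^j}$ is at least $4e^{4Y^j}(|Z^j|^2-c)$. Hence $(Z^j)$ is bounded in $L^2(dt\otimes d\mathbb P)$, and a subsequence converges weakly to some $Z$. Let $\psi(x)=(e^{16x}-1-16x)/128$, so that $\psi''/2=1+8\psi'$. We have
$$|f^j-f^l|\le2c+2|Z^j-Z^l|^2+6|Z^j-Z|^2+6|Z|^2 .$$
The difference $Y^j-Y^l$ has a constant sign. With $\Delta=|Y^j-Y^l|$, Itô's formula gives
$$\mathbb E\int(1+6\psi'(\Delta))|Z^j-Z^l|^2dt\le\mathbb E\,\psi(\Delta_\rho)+\mathbb E\int\psi'(\Delta)\big(2c+6|Z^j-Z|^2+6|Z|^2\big)dt .$$
Let $l\to\infty$ along the subsequence. The weights converge boundedly, so weak lower semicontinuity yields
$$\mathbb E\int|Z^j-Z|^2dt\le\mathbb E\,\psi(|Y^j_\rho-Y_\rho|)+\mathbb E\int\psi'(|Y^j-Y|)(2c+6|Z|^2)\,dt\longrightarrow0 .$$

Pass to a subsequence along which $Z^j\to Z$ a.e., and define $g,f$ from $(Y,Z)$. If $a\in A$ and $g(a)<\infty$, then $\Phi(a;\overline Y)<\infty$ by (HI)(ii). So $a\in A^j$ eventually, and $g^j(a)\to g(a)$ by dominated convergence. This gives $\limsup f^j\le f$.

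Minimizers $a_j$ of $g^j$ are bounded, by (4.1) and $g^j(a_j)\le g^j(0)$. Fatou's lemma along convergent subsequences gives $\liminf f^j\ge f$. Since $(f^j)$ is uniformly integrable, $f^j\to f$ in $L^1(dt\otimes d\mathbb P)$. Thus $Y^j\to Y$ uniformly in probability, $Y$ is continuous, and the equation passes to the limit. ∎

*Proof of Theorem 4.1.*

*Step 1: Truncated systems.* For $j\ge1$, and in each scenario, let $\rho_j$ be the first time at which $e^{\overline Y}+\int_{\theta_k}^\cdot\Phi_t(0;\overline Y)dt\ge j$, capped at $T$. If $k<j$ and $t\le\rho_j$, put
$$A_t^j=\Big\{a\in A^k:\ |\sigma_t'a|\,(1+|\lambda_t|+|\overline Z_t|)+\int_E|e^{-a'\gamma_t(\ell)}-1|\,\overline\nu_t(d\ell)\le j\Big\}.$$
Otherwise put $A^j_t=\{0\}$. These sets are compact and increase with $j$. Almost everywhere, their union is $\{a\in A^k:\Phi(a;\overline Y)<\infty\}$.

We construct a solution $Y^j$ for the constraints $A^j$, with $\underline Y\le Y^j\le\overline Y$. At levels $k\ge j$ take $Y^j=\overline Y$. This dominates $\underline Y$ by Jensen's inequality. At the remaining levels we use backward induction, noting that $\Phi^k(\cdot\,;Y^j)$ involves only level $k+1$.

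In the variables $v=e^{Y^j}$ and $w=vZ^j$, the equation at level $k$ has terminal value $\xi^k$ and generator
$$F_t(v,w)=\min_{a\in A_t^j}\big\{(\tfrac12|\sigma_t'a|^2-a'b_t)v-a'\sigma_tw+\Phi_t(a;Y^j)\big\}.$$
On $[\rho_j,T]$ it is solved by $v_t=\mathbb E[\xi^k+\int_t^T\Phi_s(0;Y^j)ds\mid\mathcal F_t]\le e^{\overline Y_t}$.

On $\{\rho_j>\theta_k\}$, both $v_{\rho_j}$ and $\int_{\theta_k}^{\rho_j}|F_t(0,0)|dt$ are at most $j$, and $F$ is uniformly Lipschitz. A Lipschitz BSDE for which these two quantities are square integrable has a unique square-integrable solution [1]. This extends $v$ to $[\theta_k,T]$. Since $F(0,0)\ge0$ and $F\le\Phi(0;\overline Y)$, comparison gives $0\le v\le e^{\overline Y}$.

Let $\pi^j$ be a predictable minimizer in $F(v,w)$, and put $X=\int_{\theta_k}^\cdot(\pi^j)'\sigma(dW+\lambda\,dt)$. This is a $\mathbb Q^k$-martingale, because $|\sigma'\pi^j|\le j$. The nonnegative process $ve^{-X}$ has drift $-e^{-X}\Phi(\pi^j;Y^j)$, so it is a $(\mathbb P,\mathbb F)$-supermartingale. By Jensen's inequality,
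$$v_t\ge\Gamma_t\,\mathbb E^{\mathbb Q^k}\big[\xi^k\Gamma_T^{-1}e^{-(X_T-X_t)}\mid\mathcal F_t\big]\ge e^{\underline Y_t}.$$
So $Y^j=\ln v$ is as required, and $\pi^j$ is a feedback.

*Step 2: Admissibility of the truncated strategies.* Let $\pi$ take values in $A^j$, and put $V=e^{-X^\pi}$. Then
$$\frac{dV}{V_-}=\big(\tfrac12|\sigma'\pi|^2-\pi'\sigma(\lambda+\overline Z)\big)dt-\pi'\sigma\,d\overline W+\int_E(e^{-\pi'\gamma}-1)\,\mu(dt,d\ell).$$
The first two coefficients and $\int|e^{-\pi'\gamma}-1|\,d\overline\nu$ are bounded. Stop $V$ when it exceeds a level $K$, and let $\phi(t)$ be the $\overline{\mathbb P}$-expectation of its running supremum. This is finite. The Burkholder–Davis–Gundy and Young inequalities give
$$\phi(t)\le1+\tfrac12\phi(t)+C_j\int_0^t\phi(s)\,ds.$$
Applying Gronwall's lemma and letting $K\to\infty$, we get
$$\overline{\mathbb E}\Big[\sup_te^{-X_t^\pi}\Big]<\infty.\tag{4.5}$$
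Hence $\pi\in\mathcal A$. With $y^j=Y^j-\overline Y\le 0$, Lemma 4.1(a) now shows that $e^{y^j-X^{\pi^j}}$ is a $\overline{\mathbb P}$-martingale. Thus
$$e^{y_t^j}=\overline{\mathbb E}\big[e^{-(X_T^{\pi^j}-X_t^{\pi^j})}\mid\mathcal G_t\big].\tag{4.6}$$

*Step 3: Passage to the limit.* Apply Lemma 4.1(b) with $\pi=\pi^j$, first to $Y^{j+1}$ and then to any solution $Y$ of (E). By (4.6), $Y^{j+1}\le Y^j$ and $Y\le Y^j$. By Lemma 4.2, $\widehat Y=\lim_jY^j$ is a solution, and it is maximal. Lemma 4.1(b) gives "$\le$" in (4.3), and (4.6) gives "$\ge$". ∎

### 4.2. Uniqueness and verification

**Theorem 4.2.** *Assume (HI), with $n\le\infty$.*

*(i) If $\overline Y-\underline Y$ is bounded, then $\widehat Y$ is the unique bounded solution of (E). Its feedbacks are admissible and optimal.*

*(ii) If $\delta>0$, then any bounded solution equals $\widehat Y$, and the feedbacks of such a solution are admissible and optimal.*

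*(iii) If all constraint sets are star-shaped, then every feedback of $\widehat Y$ is optimal. Moreover, $\widehat Y$ is the only solution $Y$ for which $\sup_t(\widehat Y_t-Y_t)$ has an exponential moment.*

Since $0\le\widehat Y-Y\le\overline Y-Y$, part (iii) shows that at most one solution has an exponential moment. If $\sup_t(\overline Y_t-\underline Y_t)$ has an exponential moment, then (iii) gives exactly one solution between the envelopes.

*Proof.* Let $(Y,Z)$ be a solution, $\pi$ a feedback, and $X=X^\pi$. By Lemma 4.1(a),
$$M=e^{y-X}$$
is a positive $\overline{\mathbb P}$-local martingale, and hence a supermartingale.

*Step 1: An estimate in terms of $\delta$.* Suppose that $\delta>0$, and let $0<c<\delta$. We claim that $g(c\pi)\ge f$, although $c\pi$ need not lie in $A^k$.

Fix $(h,t,\omega)$, and let $x$ be the largest number in $[0,c/\delta]$ with $x\pi\in A^k$. If $x<c/\delta$, let $x'\in(c/\delta,1]$ be the next number with $x'\pi\in A^k$. Then $(x/x',x'\pi)$ is a gap, so $x\ge\delta x'\ge c$. In either case $c\le x<1$. If we had $g(c\pi)<g(\pi)$, convexity would give $g(x\pi)<g(\pi)$. This contradicts minimality and proves the claim.

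Now $e^{y-cX}=M^ce^{(1-c)y}\le M^c$, and $M^c$ is bounded in $L^{1/c}(\overline{\mathbb P})$ over all stopping times. By Lemma 4.1(b) and Jensen's inequality,
$$M_t^ce^{(1-c)y_t}\le\overline{\mathbb E}[M_T^c\mid\mathcal G_t]\le\overline{\mathbb E}[M_T\mid\mathcal G_t]^c .$$
Letting $c\uparrow\delta$, we obtain
$$M_t\le e^{(1/\delta-1)|y_t|}\ \overline{\mathbb E}[M_T\mid\mathcal G_t].\tag{4.7}$$

*Step 2: An estimate for arbitrary closed sets.* Suppose instead that $Y-\underline Y$ is bounded. Fix $k$ and $h$, and put
$$dW^{\mathbb Q}=dW+\lambda\,dt,\qquad dX^k=\pi'\sigma\,dW^{\mathbb Q},\qquad \zeta=Z+\lambda-\sigma'\pi,\qquad I=\tfrac12|\zeta|^2+e^{-Y}\Phi(\pi;Y).$$
By (4.1),
$$d(Y^k-X^k-\ln\Gamma^k)=\zeta\,dW^{\mathbb Q}-I\,dt .$$
Both $X^k$ and $\underline Y^k-\ln\Gamma^k$ are $\mathbb Q^k$-local martingales. Hence so is $Y^k-\underline Y^k+\int I\,dt$. Localization, with bounded and monotone convergence, gives
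$$\mathbb E^{\mathbb Q^k}\Big[\int_t^TI_s\,ds\Bigm|\mathcal F_t\Big]=Y^k_t-\underline Y^k_t.$$
In particular, $\int\zeta\,dW^{\mathbb Q}$ is a $\mathbb Q^k$-martingale.

On the event that no default occurs in $(t,T]$, the factor $e^{\kappa_T-\kappa_t}$ in $D_T/D_t$ cancels the conditional $\mathbb P^0$-probability of that event. So, evaluating at $(k,h)=(N_t,\mathbf h_t)$,
$$\overline{\mathbb E}\Big[\frac{M_T}{M_t}1_{\{N_T=N_t\}}\Bigm|\mathcal G_t\Big]=\mathbb E^{\mathbb Q^k}\Big[\exp\Big(\int_t^T\zeta\,dW^{\mathbb Q}-\int_t^TI\,ds\Big)\Bigm|\mathcal F_t\Big]\ge e^{\underline Y_t-Y_t}.$$
Therefore
$$M_t\le e^{Y_t-\underline Y_t}\ \overline{\mathbb E}[M_T\mid\mathcal G_t].\tag{4.8}$$

*Step 3: Proof of (i) and (ii).* Let $Y$ be a bounded solution. By (4.8) in case (i), and by (4.7) in case (ii), $M$ is dominated by a uniformly integrable martingale. So $M$ is a martingale, and $e^{-X}=Me^{-y}$ is of class (D). Thus $\pi\in\mathcal A$ and
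$$e^{y_t}=\overline{\mathbb E}[e^{-(X_T-X_t)}\mid\mathcal G_t]\ge e^{\widehat y_t}.$$
Maximality gives $Y=\widehat Y$, and $\pi$ attains the value. In case (i), $\widehat Y$ is bounded by Theorem 4.1.

*Step 4: Uniqueness in (iii).* Suppose that $\overline{\mathbb E}\exp(2\epsilon\sup_t(\widehat y_t-y_t))<\infty$ for some $\epsilon>0$. Put $c_i=i\epsilon/(1+i\epsilon)$. We show by induction that $\widehat y\le c_i\,y$. For $i=0$, this is $\widehat y\le0$.

Assume the inequality for $i$, and put $c=c_{i+1}$. The number $\beta=(c-c_i)/(1-c_i)\in(0,1)$ equals $\epsilon(1-c)$, and
$$\widehat y-cy=\beta(\widehat y-y)+(1-\beta)(\widehat y-c_iy)\le\beta(\widehat y-y).$$
Consequently,
$$e^{\widehat y-cX}\le M^c\,\big(e^{2\epsilon(\widehat y-y)}\big)^{(1-c)/2}.$$
By Hölder's inequality, the right-hand side is bounded in $L^{2/(1+c)}(\overline{\mathbb P})$ over all stopping times. By star-shapedness, $c\pi$ is a strategy. Apply Lemma 4.1(b) to $\widehat Y$ and $c\pi$, then Jensen's inequality, then the supermartingale property of $M$:
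$$e^{\widehat y_t}\le\overline{\mathbb E}[e^{-c(X_T-X_t)}\mid\mathcal G_t]\le\overline{\mathbb E}[e^{-(X_T-X_t)}\mid\mathcal G_t]^c\le e^{cy_t}.$$
This completes the induction. Since $c_i\to1$, we get $\widehat y\le y$, and so $Y=\widehat Y$.

*Step 5: Optimality in (iii).* Take $Y=\widehat Y$. By (4.7) with $\delta=1$, $M$ is a martingale, so $\overline{\mathbb E}[e^{-X_T}]=e^{\widehat y_0}$. It remains to approximate $\pi$ by admissible strategies.

Let $A^j$, $y^j$ and $\pi^j$ be as in the proof of Theorem 4.1, and put $\tilde\pi^j=\pi1_{\{\pi\in A^j\}}$. Since $\Phi(\pi;\widehat Y)<\infty$ and $\widehat Y\ge\underline Y$, condition (HI)(ii) shows that $\pi\in A^j$ for large $j$, $dt\otimes d\mathbb P$-a.e. The exceptional predictable set a.s. contains no default time. By dominated convergence, $X^{\tilde\pi^j}_T\to X_T$ in probability, and
$$B_T^{\tilde\pi^j}=\int_0^T(g_t(0)-f_t)1_{\{\pi_t\notin A_t^j\}}dt\longrightarrow0\quad\text{a.s.}$$

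Choose $\epsilon_j\downarrow0$ with $\mathbb P(B^{\tilde\pi^j}_T\ge\epsilon_j)\to0$. Let $T_j$ be the first time at which $B^{\tilde\pi^j}\ge\epsilon_j$, capped at $T$. For $l\ge j$, consider the strategy equal to $\tilde\pi^j$ up to $T_j$ and to $\pi^l$ afterwards. It takes values in $A^l$, so it is admissible. Its expected loss $\overline{\mathbb E}[e^{-X_T}]$ equals $\overline{\mathbb E}\exp(y^l_{T_j}-X_{T_j}^{\tilde\pi^j})$. By (4.5) and Lemma 4.1(a), as $l\to\infty$ this tends to
$$\overline{\mathbb E}\exp\big(\widehat y_{T_j}-X_{T_j}^{\tilde\pi^j}\big)\le e^{\widehat y_0+\epsilon_j}.$$
Taking $l=l(j)$ large enough gives a maximizing sequence whose terminal gains converge in probability to $X^\pi_T$. The expected losses converge to $\overline{\mathbb E}[e^{-X^\pi_T}]$, so Scheffé's lemma gives the required $L^1$ convergence. ∎

**Remark 4.1.** Some restriction on solutions is needed for uniqueness even without constraints. If $n=0$, $d=m=1$, $A^0=\mathbb R$ and $H=\lambda=0$, every nonpositive continuous local martingale vanishing at $T$ is a solution.

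**Remark 4.2.** If $n=0$, $d=m$ and $A^0=\mathbb R^d$, then (HI) is necessary for the existence of a solution. Indeed, the feedback then satisfies $e^{Y-X}=e^{Y_0}\Gamma$. Step 1 does not use (HI), and it shows that $\Gamma$ is a martingale. The $\mathbb Q^0$-local martingale $Y-\ln\Gamma$ is bounded above by the $\mathbb Q^0$-martingale $e^{\overline Y}/\Gamma$. Its terminal value is therefore integrable.

### 4.3. Necessity of the conditions on the constraint sets

**Theorem 4.3.** *Let $n\le\infty$, and let $A\subset\mathbb R^d$ be a closed set that contains $0$ and is not star-shaped. There is a model satisfying (HI), with $A^k\equiv A$ and $\lambda=0$, in which:*

*(a) $\sup_t|\widehat y_t|$ has exponential moments of all orders, and is bounded if $\delta(A)=0$;*

*(b) there is no optimal strategy;*

*(c) for every $c\in(0,1]$, there is a solution $Y\ne\widehat Y$ with $\widehat Y-c\le Y\le\widehat Y$.*

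*If $n=\infty$, one can take $H=0$, two marks, $|\gamma|\le1$, and deterministic densities with $\ln\alpha^k_T$ bounded for each $k$.*

The model consists of successive rounds, in each of which the two ends of a gap are almost equally good. The outer end shifts nearly all of the expected loss to the event that another round is played. The investor gains a little each time this is done, so the loss escapes to events of vanishing probability.

*Proof.*

*Step 1: The rounds.* Choose gaps $(s_j,a_j)$, $j\ge1$. If $\delta(A)=0$, take $s_j\le1/(2j)$. Otherwise take the same gap for all $j$. Put $r_j=1-s_j$ and $r=\inf_jr_j>0$. Choose positive integers $K,K'$ with $e^{-rK}\le1/64$ and $rK'\ge3K$, and set
$$\varepsilon_j=64^{-j},\qquad w_j=1+2^{-j},\qquad t_j=T(1-2^{-j}).$$

Let $C_0=\Omega$. Round $j$ is played on the event $C_{j-1}$. In this round, a process $R^j$ starts from $0$ at time $t_{j-1}$. It is stopped when it reaches $\{-K'j,Kj\}$, or at time $t_j$ if that is earlier. Until then, the round is *active*. We set $R^j=0$ before $t_{j-1}$ and outside $C_{j-1}$, and
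$$C_j=\{R^j_T=-K'j\}.$$
Let $J$ be the last round played.

We take $m=d$ and $b=0$. When no round is active, $\sigma$ is the identity and $\gamma=0$. While round $j$ is active, we write positions as $a=xa_j+a^\perp$ with $a^\perp\perp a_j$. We now specify the coefficients and an auxiliary probability $\mathbb P^1$. The positive constants $\beta_j,\Lambda_j$ are chosen afterwards.

*Case $n=\infty$.* Let $E=\{-1,1\}$ with uniform kernels, and take integers $q_j\ge1/|a_j|$. Under $\mathbb P^1$, the defaults are independent of $W$. When no round is active, they have intensity $1$ and uniform marks. While round $j$ is active, they have intensity $\beta_j$, and the mark $\ell$ has probability $p_j(\ell)$ proportional to $e^{r_j\ell/(2q_j)}$. The process $R^j$ jumps by $\ell/q_j$ at each such default, and
$$\gamma(\ell)=\frac{\ell\,a_j}{q_j|a_j|^2},\qquad|\sigma'a|^2=\frac{\varepsilon_j}{T}x^2+\Lambda_j|a^\perp|^2 .$$

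*Case $n<\infty$.* Let $\mathbb P=\mathbb P^0$ and $\gamma=0$. While round $j$ is active, let
$$|\sigma'a|^2=\beta_jx^2+\Lambda_j|a^\perp|^2,\qquad dR^j=a_j'\sigma\,dW .$$
Since $R^j$ is a bounded $\mathbb P$-martingale, $\mathbb P(C_j\mid C_{j-1})\le K/(K+K')\le1/4$. Put $d\mathbb P^1=\prod_j\mathcal E(r_jR^j/2)_T\,d\mathbb P$.

In both cases, while round $j$ is active, $e^{(s_j-x)R^j}$ has relative drift $\chi_j(x)$ under $\mathbb P^1$, where respectively
$$\chi_j(x)=\beta_j\sum_\ell p_j(\ell)\big(e^{(s_j-x)\ell/q_j}-1\big)\qquad\text{or}\qquad\chi_j(x)=\tfrac12\beta_j(x-s_j)(x-1).$$
This function is strictly convex and vanishes at $s_j$ and at $1$. So $e^{-r_jR^j}$ is a bounded martingale and $e^{s_jR^j}$ is a bounded submartingale. In particular,
$$\mathbb P^1(C_j\mid C_{j-1})\le e^{-r_jK'j},\qquad\mathbb E^1[e^{s_jR_T^j}1_{C_j}\mid C_{j-1}]\le e^{-K'j}.\tag{4.9}$$
These bounds use the construction only up to time $t_j$. They show that $\mathbb P^1$ is a probability under which $J<\infty$ and $N_T<\infty$ a.s. On $C_{j-1}$, the future of the rounds is independent of $\mathcal G_{t_{j-1}}$.

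Choose $\beta_j$ so large that
$$\mathbb E^1[e^{-r_jR^j_T}1_{C_j^c}\mid C_{j-1}]\le2\varepsilon_j.\tag{4.10}$$
This is possible because the upper barrier contributes at most $e^{-rKj}\le\varepsilon_j$, and the probability of reaching neither barrier tends to $0$ as $\beta_j\to\infty$.

Then choose $\Lambda_j$ so large that
$$\chi_j(x)+\tfrac12\Lambda_j|a^\perp|^2\ge-\varepsilon_j/T\qquad\text{for all }a=xa_j+a^\perp\in A.\tag{4.11}$$
This is possible because $\{\chi_j\le-\varepsilon_j/T\}$ is a compact subset of $(s_j,1)$. The corresponding points $xa_j$ lie in the gap, so they are at positive distance from the closed set $A$.

*Step 2: The probability and the payoff.* Put
$$G=\sum_js_jR^j,\qquad\Xi=w_Je^{G_T},\qquad\Theta_t=e^{-G_t}\,\mathbb E^1[\Xi\mid\mathcal G_t].$$
On $C_{j-1}$, the variable $\Theta_{t_{j-1}}$ is a constant $v_j$. By (4.9) and the submartingale property of $e^{s_jR^j}$,
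$$\tfrac12\le1-e^{-K'j}\le v_j\le2\sum_{i\ge j}\exp\Big(s_iKi-K'\sum_{j\le l<i}l\Big)\le4e^{s_jKj}.\tag{4.12}$$
For the last inequality, note that the exponent is at most $j-i$ when $i>j$.

On $C_{j-1}$, for $t_{j-1}\le t\le t_j$,
$$\Theta_t=\mathbb E^1\big[e^{s_j(R_T^j-R_t^j)}(w_j1_{C_j^c}+v_{j+1}1_{C_j})\mid\mathcal G_t\big].$$
After $t_J$, we have $\Theta=w_J$. Hence
$$\tfrac12\le\Theta\le4\exp\Big((K+K')\max_{j\le J+1}js_j\Big).\tag{4.13}$$

We arrange that $d\overline{\mathbb P}=\Xi\,d\mathbb P^1/v_1$.

If $n=\infty$, take this measure as $\mathbb P$, and take $H=0$. The densities are deterministic. A history with $k$ defaults involves at most $k+1$ rounds. So on $\mathcal H_k$ the intensities, the mark probabilities and $\Xi$ are bounded above and away from zero, and $\ln\alpha_T^k$ is bounded.

If $n<\infty$, take $H=\ln(\Xi\,d\mathbb P^1/d\mathbb P)$. Then $\mathbb E[e^H]=v_1$. Since $|R^j|\le K'j$ and $\mathbb E[\langle R^j\rangle_T\mid C_{j-1}]\le(K'j)^2$,
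$$\mathbb E|H|\le\ln2+2\sum_j4^{1-j}(K'j)^2<\infty .$$

In both cases, $\Gamma=1$ and $\gamma$ is bounded, so (HI) holds.

*Step 3: Proof of (a).* For $\pi\in\mathcal A$, put $V^\pi=e^{G-X^\pi}$. The process $\Theta V^\pi/v_1$ is $e^{-X^\pi}$ times the density process of $\overline{\mathbb P}$ with respect to $\mathbb P^1$. It is therefore of class (D) under $\mathbb P^1$. By (4.13), so is $V^\pi$.

By (4.11), the relative drift of $V^\pi$ is at least $-\varepsilon_j/T$ while round $j$ is active. It is nonnegative when no round is active. As in Lemma 4.1(b), it follows that
$$\mathbb E^1[V_T^\pi\mid\mathcal G_t]\ge e^{-\varepsilon_j}V_t^\pi\qquad\text{for }t\ge t_{j-1}.\tag{4.14}$$
By (4.3) and Bayes' formula,
$$e^{\widehat y_t}=\operatorname*{ess\,inf}_{\pi\in\mathcal A}\frac{\mathbb E^1[w_JV^\pi_T\mid\mathcal G_t]}{\Theta_tV^\pi_t}\ge\frac{e^{-1}}{\Theta_t}.$$
Thus $|\widehat y|\le3+(K+K')\max_{j\le J+1}js_j$. This is bounded if $\delta(A)=0$. In general it is at most linear in $J$, and by (4.9) and (4.12),
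$$\overline{\mathbb P}(J\ge j)\le8\exp\big(Kj-K'j(j-1)/2\big).$$
This proves (a).

*Step 4: Proof of (b).* For $\pi\in\mathcal A$, put
$$\Sigma_j(\pi)=\mathbb E^1[w_JV_T^\pi;C_{j-1}]=v_1\overline{\mathbb E}[e^{-X^\pi_T};J\ge j].$$
The investor minimizes $\Sigma_1$. Its infimum $\Sigma^*$ is positive by (4.14).

Fix $j\le l$, and modify $\pi$ on $C_{j-1}$ after time $t_{j-1}$ as follows. Hold $a_i$ while round $i$ is active, for $j\le i<l$. Hold $s_la_l$ while round $l$ is active. Hold nothing otherwise. The new gains are bounded, except for a $\overline{\mathbb P}$-Brownian integral with bounded integrand when $n=\infty$. So the new strategy $\tilde\pi$ is admissible.

When $n=\infty$, integrating out this Brownian term given the defaults costs a factor of at most $e^{\varepsilon_j}$. Apart from that term, $V^{\tilde\pi}$ is multiplied by the mean-one factor $e^{-r_iR_T^i}$ in each round $i$ with $j\le i<l$, and it is unchanged in round $l$. Separate the events $\{J=i\}$ for $i<l$, $\{J=l\}$ and $\{J>l\}$, and use (4.10):
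$$\Sigma_j(\tilde\pi)\le e^{\varepsilon_j}\Big(4\sum_{i\ge j}\varepsilon_i+w_l+e^{-rK'l}v_{l+1}\Big)\,\mathbb E^1[V^\pi_{t_{j-1}};C_{j-1}].$$
As $l\to\infty$, we have $w_l\to1$ and $e^{-rK'l}v_{l+1}\le4e^{K(l+1)-3Kl}\to0$. The factor before the expectation therefore has a limit of at most $e^{6\varepsilon_j}$.

Next, by (4.14) and $w_J\ge1$,
$$\mathbb E^1[V^\pi_{t_{j-1}};C_{j-1}]\le e^{\varepsilon_j}\Big(\frac{\Sigma_j(\pi)-\Sigma_{j+1}(\pi)}{w_j}+\Sigma_{j+1}(\pi)\Big).$$
Since $\Sigma^*\le\Sigma_1(\tilde\pi)=\Sigma_1(\pi)-\Sigma_j(\pi)+\Sigma_j(\tilde\pi)$, we conclude that
$$\Sigma_j(\pi)\le\Sigma_1(\pi)-\Sigma^*+e^{7\varepsilon_j}\Big(\Sigma_j(\pi)-\frac{\Sigma_j(\pi)-\Sigma_{j+1}(\pi)}{2^j+1}\Big).\tag{4.15}$$

Take any maximizing sequence $(\pi^i)$. Along a subsequence, $\Sigma_j(\pi^i)\to\Sigma_j$ for every $j$, with $\Sigma_1=\Sigma^*$. By (4.15),
$$\Sigma_j-\Sigma_{j+1}\le7\varepsilon_j(2^j+1)\Sigma_j\le2^{-j}\Sigma_j .$$
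Hence $\Sigma_j\ge\Sigma^*\prod_{i\ge1}(1-2^{-i})>0$ for all $j$, whereas $\overline{\mathbb P}(J\ge j)\to0$. So the terminal utilities of a maximizing sequence are never uniformly integrable, and they cannot converge in $L^1$. This proves (b).

*Step 5: Proof of (c).* The payoffs $H-c1_{\{J\ge j\}}$ satisfy (HI) and have the same admissible strategies as $H$. Let $Y^j$ be the corresponding maximal solutions. By (4.4),
$$\widehat Y-c\le Y^j\le Y^{j+1}\le\widehat Y.$$
Since $J<\infty$ a.s., Lemma 4.2 shows that $Y=\lim_jY^j$ solves (E) for the payoff $H$. Testing with the subsequence from Step 4 gives
$$e^{Y_0^j}\le e^{\widehat Y_0}\Big(1-(1-e^{-c})\frac{\Sigma_j}{\Sigma^*}\Big).$$
Since $\inf_j\Sigma_j>0$, we get $Y_0<\widehat Y_0$. ∎

Theorems 4.2 and 4.3 together give the announced classification.

**Corollary 4.1.** *Fix $n\le\infty$ and a closed set $A\subset\mathbb R^d$ containing $0$. Consider all models that satisfy (HI) with $A^k\equiv A$.*

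*(1) The following are equivalent:*

* *$\delta(A)>0$;*
* *no model has two bounded solutions;*
* *every model with a bounded solution has an optimal strategy.*

*(2) The following are equivalent:*

* *$A$ is star-shaped;*
* *no model has two solutions with an exponential moment;*
* *every model has an optimal strategy.*

## 5. Applications

In this section $H$, $\lambda$ and $\gamma$ are bounded. Then having an exponential moment means the same under $\mathbb P$ and under $\overline{\mathbb P}$. Moreover,
$$\overline Y^k_t-\underline Y^k_t\le C+\mathbb E^{\mathbb Q^k}[\ln(\alpha_t^k/\alpha^k_T)\mid\mathcal F_t],\tag{5.1}$$
and (HI) holds when the right-hand side is finite at $t=\theta_k$.

**Example 5.1 (Gumbel copula).** In Section 5 of [11], two names default independently of $W$. Their joint survival function is $e^{-u}$, where $u=((a_1x_1)^\beta+(a_2x_2)^\beta)^{1/\beta}$. For $\beta>1$, the density tends to $0$ as $x_1\to0$ with $x_2>0$ fixed, so (HB) fails. The densities are deterministic, so (HI) holds.

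The right-hand side of (5.1) is bounded for $k=0$ and $k=2$. If name $1$ defaults first, at time $\theta$, then
$$\alpha^1_t=a_1^\beta\,\theta^{\beta-1}u(\theta,t)^{1-\beta}e^{-u(\theta,t)},$$
and the formula for name $2$ is symmetric. Hence
$$\sup_t(\overline Y_t-\underline Y_t)\le C+(\beta-1)\ln^+(1/\tau_1).$$
The first default time $\tau_1$ is exponentially distributed, so this bound has an exponential moment. By Theorem 4.2(iii), for any star-shaped constraints there is exactly one solution between the envelopes. It gives the value, and its feedbacks are optimal. This includes the unconstrained problem computed in [11].

**Example 5.2 (Self-exciting defaults).** Let $n=\infty$, and let $W$ be a $(\mathbb P,\mathbb G)$-Brownian motion. Suppose that $\mu$ has compensator $\phi^k_t(h,\ell)\,\eta_{k+1}(d\ell)\,dt$, with $\phi^k>0$ and
$$\bar\phi_t^k:=\int_E\phi^k_t\,d\eta_{k+1}\le c\,\big(1+k+(W_t^*)^2\big),\qquad W_t^*=\sup_{s\le t}|W_s| .$$
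This covers Hawkes processes with bounded kernels, and positive base intensities with quadratic growth in an Ornstein–Uhlenbeck factor. Here $\ln(\alpha_t^k/\alpha_T^k)=\int_t^T\bar\phi^k_s\,ds$. So (HI) holds, and (5.1) gives
$$\sup_t(\overline Y_t-\underline Y_t)\le C\big(1+N_T+(W_T^*)^2\big).$$

Let $\epsilon(\cdot)>0$ solve $\epsilon'=-c(e^\epsilon-1)$. Then
$$\exp\Big(\epsilon(t)N_t-c\int_0^t(e^{\epsilon(s)}-1)\big(1+(W_s^*)^2\big)ds\Big)$$
is a supermartingale. Taking $\epsilon(0)$ small and applying the Cauchy–Schwarz inequality shows that $N_T+(W_T^*)^2$ has an exponential moment.

For any star-shaped constraints, the infinite system (E) therefore has exactly one solution between the envelopes, and its feedbacks are optimal. If the intensities $\bar\phi^k$ are uniformly bounded, Theorem 4.2(i) gives the same conclusion for all closed constraint sets containing $0$.
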